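\documentclass{scrartcl}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\EXP}{\mathbf{E}}
\newcommand{\PROB}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries A short proof of the rate of convergence of randomly pruned
deep neural networks learned by gradient descent}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
\textbf{Abstract}\\
Nonparametric regression by a deep logistic network is considered, where the
network is pruned at random and then trained by gradient descent with Armijo
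step sizes. Kohler, Krzy\.zak and Molinero R\"omer (2026a) showed that this
estimate attains the minimax rate for $(p,C)$--smooth regression functions up
to a logarithmic factor, and a low dimensional rate if the design is close to a
manifold. A short and self-contained proof of both theorems is given. It uses
two facts: disjoint paths through the pruned network behave like the neurons of
a shallow network, and the network is a bounded holomorphic function of its
weights and its input. Neither approximation theory for deep networks nor
Vapnik--Chervonenkis theory is needed. The proof applies to every depth and
every number of retained connections, and it yields a smaller logarithmic
factor.

\section{Introduction}

\subsection{Scope of this paper}
An error bound for a neural network trained by gradient descent has to deal
with approximation, generalization and optimization at once, and this tends to
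make the proofs long. Kohler, Krzy\.zak and Molinero R\"omer (2026a) carried out
such an analysis for randomly pruned deep networks. The purpose of this article
is to derive their two theorems, for the same estimate and without any
additional assumption, by an elementary argument.

\subsection{Neural networks}
Let $\sigma(x)=1/(1+e^{-x})$ be the logistic squasher. Our networks have $L$
hidden layers of $r_n$ neurons each. Neuron $i$ of layer $l\geq 2$ is connected
to a set $P_{l,i}\subseteq\{1,\dots,r_n\}$ of neurons of layer $l-1$, called its
parents. For $x\in\R^d$ the neurons compute
\begin{align*}
f^{(1)}_{\theta,i}(x)
&=\sigma\Big(\sum_{k=1}^d w^{(0)}_{i,k}\, x^{(k)}+w^{(0)}_{i,0}\Big),\\
f^{(l)}_{\theta,i}(x)
&=\sigma\Big(\sum_{k\in P_{l,i}} w^{(l-1)}_{i,k}\, f^{(l-1)}_{\theta,k}(x)
+w^{(l-1)}_{i,0}\Big)\qquad (l=2,\dots,L),
\end{align*}
and the network computes
\[
f_\bw(x)=\sum_{k=1}^{r_n} v_k\, f^{(L)}_{\theta,k}(x),
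\qquad \bw=(v,\theta).
\]
Here $v\in\R^{r_n}$ contains the output weights, and $\theta$ contains the input
weights $w^{(0)}_{i,k}$ and the inner weights $w^{(l)}_{i,k}$, $1\leq l<L$. By
the weights of a neuron we mean its incoming weights and its bias.

\subsection{Nonparametric regression}
Given independent copies $(X_1,Y_1),\dots,(X_n,Y_n)$ of an
$\R^d\times\R$--valued random vector $(X,Y)$ with $\EXP Y^2<\infty$, we want to
estimate $m(x)=\EXP\{Y|X=x\}$. The quality of a function $f$ is measured by its
$L_2$ error
\begin{equation}\label{eq:err}
\Err(f)=\int|f(x)-m(x)|^2\,\PROB_X(dx).
\end{equation}
For nonrandom $f$ we have $\EXP|f(X)-Y|^2=\Risk^*+\Err(f)$, where
$\Risk^*=\EXP|m(X)-Y|^2$. The empirical counterparts of these quantities are
\[
\Risk_n(f)=\frac1n\sum_{i=1}^n (f(X_i)-Y_i)^2
\quad\text{and}\quad
\Err_n(f)=\Risk_n(f)-\Risk_n(m).
\]

\subsection{Neural network regression estimates}
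The estimate studied here keeps $r$ randomly chosen parents of each neuron,
starts from random weights, and applies gradient descent in all remaining
weights to
\[
F_n(\bw)=\Risk_n(f_\bw).
\]
This function is not convex, and the number of weights is far larger than $n$.

\subsection{Main results}
We show that the expected $L_2$ error of the estimate is at most of order
\[
(\log n)^{d+d^*+3}\cdot n^{-\frac{2p}{2p+d^*}}
\]
if $m$ is $(p,C)$--smooth. Here $d^*=d$ for a general bounded design, and $d^*$
is the dimension of the manifold if the design is close to a manifold. This
contains Theorems 1 and 2 of Kohler, Krzy\.zak and Molinero R\"omer (2026a).

The original proof, which is the only one we know of, uses thirteen lemmas. It
also relies on the approximation theorem for deep networks with bounded weights
in Kohler (2026), on a truncation argument from Bauer and Kohler (2019), and on
Theorems 9.4, 9.5 and 11.4 in Gy\"orfi et al.\ (2002). The proof below consists
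of six short lemmas. Apart from elementary inequalities it uses only Taylor's
theorem, Fourier inversion and Cauchy's estimates. The savings have three
sources.
\begin{enumerate}
\item No deep approximating network is constructed. A path whose connecting
weights are close to one, and whose other inner weights are close to zero,
computes approximately a ridge function with profile
$\sigma\circ\dots\circ\sigma$. The pruned network contains many disjoint paths
of this kind, and a Fourier integral approximates $m$ by an average of such
ridge functions.
\item No derivatives of the network are computed. One bound on its holomorphic
extension controls both the derivatives in $x$, which determine the complexity
of the estimate, and the derivatives in $\bw$, which determine the admissible
step sizes.
\item The network is not linearized, because convexity in the output weights
suffices. The generalization error is handled by one exponential moment bound
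for a finite set of functions.
\end{enumerate}

\subsection{Discussion of related results}
The minimax rate $n^{-2p/(2p+d)}$ is due to Stone (1982). For linear
combinations of small deep networks trained by gradient descent it was obtained,
up to a factor $n^\epsilon$, by Kohler (2026). Kohler, Krzy\.zak and Molinero
R\"omer (2026b) extended this to dependent data and to manifolds. The closest
work is of course Kohler, Krzy\.zak and Molinero R\"omer (2026a). From it we keep
the division into three types of error, the idea of spreading small output
weights over many disjoint subnetworks, the use of Taylor polynomials of
logarithmic degree, and the bound on the distance travelled by gradient descent
(Lemma 7 there, reproved in (\ref{eq:travel}) below).

The other ingredients have a history as well. Lemma \ref{le1} is a quantitative
form of the integral formula of Irie and Miyake (1988), applied to a difference
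of two sigmoids as in Funahashi (1989). Sampling from such integrals goes back
to Barron (1993) and Igelnik and Pao (1995). Braun et al.\ (2024) use Fourier
arguments for shallow networks trained by gradient descent, and Fu and Wang
(2026) obtain approximation rates for random shallow sigmoidal networks from a
band-limited ridge representation. The argument by convexity in the output
weights follows Drews and Kohler (2023), and covering over-parametrized networks
by piecewise polynomials follows Drews and Kohler (2024). Rounding Taylor
coefficients is the classical way to cover a class of analytic functions (cf.\
Kolmogorov and Tikhomirov (1959)), and Wang, Wang and Ziyin (2026) apply
Cauchy's estimates in the input variable to compress deep networks. Lemma
\ref{le5} is a standard argument of Bernstein type (cf., e.g., Barron (1991)).
What this article adds is the reduction of the pruned deep network to disjoint
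paths, and the use of a single holomorphic extension for both generalization
and optimization.

\subsection{Notation}
We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the Euclidean norm and the
maximum norm of real or complex vectors, and $\langle\cdot,\cdot\rangle$ for the
scalar product. For $j\in\N_0^d$ we put
$z^j=(z^{(1)})^{j_1}\cdots(z^{(d)})^{j_d}$. The Fourier transform is
$\hat f(\xi)=\int f(x)e^{-\ii\langle\xi,x\rangle}dx$. The support of $\PROB_X$
is denoted by $S$, and $T_\beta z=\max\{-\beta,\min\{\beta,z\}\}$ is truncation
at level $\beta$.

\subsection{Outline}
We recall the estimate in Section \ref{se2}, state the theorems in Section
\ref{se3}, and prove them in Section \ref{se4}.

\section{Definition of the estimate}\label{se2}
The following estimate is the one of Kohler, Krzy\.zak and Molinero R\"omer
(2026a). Let $n\geq2$, let $L,r,r_n\in\N$ with $r\leq r_n$, and let
$A_n,B,c_1>0$.

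Each neuron in the layers $2,\dots,L$ draws $r$ parents uniformly from the
preceding layer, independently of the other neurons. We call the one drawn
first its \emph{first parent}. It does not matter below whether the draws are
made with or without replacement. The initial vector
$\bw^{(0)}=(v^{(0)},\theta^{(0)})$ has $v^{(0)}=0$, input weights uniform on
$[-A_n,A_n]$, and inner weights uniform on $[-B,B]$. The initial weights, the
pruning and the data are all independent.

The iterates are
\[
\bw^{(t+1)}=(v^{(t+1)},\theta^{(t+1)})=\bw^{(t)}-\lambda_t\nabla F_n(\bw^{(t)}).
\]
Here $\lambda_t$ is the first of the numbers $1/n,1/(2n),1/(4n),\dots$ for which
either the condition of Armijo (1966),
\begin{equation}\label{eq:armijo}
F_n(\bw^{(t+1)})\leq F_n(\bw^{(t)})-\frac{\lambda_t}{2}\|\nabla F_n(\bw^{(t)})\|^2,
\end{equation}
holds or $\lambda_t\leq\lambda_{min}=(\log n)^{-2L-3}\, r_n^{-3/2}$. The
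iteration stops at the first index $t_n$ with $\sum_{t<t_n}\lambda_t\geq1$.
Since $\lambda_t\geq\min\{1/n,\lambda_{min}/2\}$, this index is finite, and
\begin{equation}\label{eq:steps}
\max_{t<t_n}\lambda_t\leq\frac1n,\qquad 1\leq\sum_{t<t_n}\lambda_t\leq2.
\end{equation}
The estimate is $m_n=T_{\beta_n}f_{\bw^{(t_n)}}$, where $\beta_n=c_1\log n$.

\section{Main results}\label{se3}

\begin{definition}
Write $p=q+s$ with $q\in\N_0$ and $s\in(0,1]$. We call $m:\R^d\to\R$
\textbf{$(p,C)$--smooth} if its partial derivatives of order $q$ exist and are
H\"older continuous on $\R^d$ with exponent $s$ and constant $C$.
\end{definition}

For $p,C,c_2,\alpha>0$ we consider the following assumptions.
\begin{itemize}
\item[(A1)] $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ are i.i.d.
\item[(A2)] $S\subseteq[-\alpha,\alpha]^d$.
\item[(A3)] $\EXP\{e^{c_2Y^2}\}<\infty$.
\item[(A4)] $m$ is $(p,C)$--smooth.
\end{itemize}

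\begin{theorem}\label{th1}
Assume (A1)--(A4). Let $L,r\in\N$, $B\geq1$ and $c_1,c_3,c_4>0$ be arbitrary,
put
\[
\kappa=(d+2)\cdot\big((L-1)(r+1)+2\big)+1,
\]
and suppose that for some $n_0$
\begin{equation}\label{eq:width}
n^{2\kappa+1}\leq r_n\leq n^{c_4}\qquad(n\geq n_0).
\end{equation}
Let $m_n$ be the estimate of Section \ref{se2} with
$A_n=c_3\cdot(\log n)\cdot n^{1/(2p+d)}$. Then there is a constant $c_6$ such
that for all $n\geq2$
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)
\leq c_6\cdot(\log n)^{2d+3}\cdot n^{-\frac{2p}{2p+d}}.
\]
\end{theorem}

The second theorem concerns designs close to a low dimensional set.

\begin{definition}\label{de2}
Let $d^*\in\{1,\dots,d\}$. We call $\M\subseteq\R^d$ a
\textbf{$d^*$--dimensional Lipschitz set} if it is contained in the union of the
images of finitely many Lipschitz maps $\psi_l:[0,1]^{d^*}\to\R^d$. The set of
all points at distance at most $\delta$ from $\M$ is denoted by $\M_\delta$.
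\end{definition}

\begin{theorem}\label{th2}
Let $\M$ be a $d^*$--dimensional Lipschitz set and let $c_5>0$. Choose the
parameters as in Theorem \ref{th1}, but with
$A_n=c_3\cdot(\log n)\cdot n^{1/(2p+d^*)}$. Then there is a constant $c_6$ such
that for all $n\geq2$ the assumptions (A1), (A3), (A4) and
\[
S\subseteq\M_{\delta_n},\qquad
\delta_n=c_5\cdot(\log n)^{-1}\cdot n^{-\frac1{2p+d^*}},
\]
imply
\[
\EXP\int|m_n(x)-m(x)|^2\,\PROB_X(dx)
\leq c_6\cdot(\log n)^{d+d^*+3}\cdot n^{-\frac{2p}{2p+d^*}}.
\]
\end{theorem}

\noindent
\textbf{Remark 1.} In both theorems $c_6$ depends on the fixed parameters
(including $n_0$, and $\alpha$ or $\M$). Beyond these it depends on the
distribution only through upper bounds on $\EXP\{e^{c_2Y^2}\}$ and on the
absolute values at the origin of $m$ and its derivatives up to order $q$. Subject
to such bounds the distribution may vary with $n$. For $n=1$ the threshold
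$\lambda_{min}$ is undefined.

\medskip\noindent
\textbf{Remark 2.} Theorems \ref{th1} and \ref{th2} imply the theorems with the
same numbers in Kohler, Krzy\.zak and Molinero R\"omer (2026a). Those have the
larger exponents $4dL+3$ and $4d^*L+d+3$ of $\log n$, and they assume in addition
that $L\geq\lceil\log_2(p+d)\rceil$, $r\geq4(p+d)^2$, $c_1c_2\geq2$, and that $B$
and the constant in $A_n$ are large. Their conditions on the width are that
$r_n$ grows at most polynomially and that
$r_n/n^{8Lr^{L-1}(d+1)+10}\to\infty$. These imply (\ref{eq:width}), because
\begin{align*}
2\kappa+1&=2(d+2)(L-1)(r+1)+(4d+11)\\
&\leq 8(d+1)(L-1)r^{L-1}+\big(8(d+1)r^{L-1}+10\big).
\end{align*}
Their Lipschitz manifolds are covered by the images of finitely many
bi-Lipschitz parametrizations on $[0,1]^{d^*}$, so they satisfy Definition
\ref{de2}. Finally, their radius $(\log n)^{-4L-1}n^{-1/(2p+d^*)}$ is at most
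$\delta_n$ if we take $c_5=(\log2)^{-4L}$.

\section{Proofs}\label{se4}
We treat both theorems together. Let $d^*\in\{1,\dots,d\}$ and abbreviate
\begin{gather*}
K=n^{\frac1{2p+d^*}},\qquad A=A_n=c_3K\log n,\qquad N=r_n,\qquad\beta=\beta_n,\\
Q=[-\alpha,\alpha]^d,\qquad\mu=\EXP Y^2+1,\qquad R=2\sqrt\mu.
\end{gather*}
The letter $c$ denotes positive constants as in Remark 1, whose value may change
from one occurrence to the next. Up to the end of Subsection \ref{se4sub4} we
assume (A1)--(A4), (\ref{eq:width}) and
\begin{itemize}
\item[(A5)] $S$ is covered by at most $cA^{d^*}$ cubes of side length $c/A$.
\end{itemize}
Since $\Err(m_n)\leq(\beta+\sup_Q|m|)^2$, finitely many values of $n$ can be
absorbed into $c_6$. So we assume throughout, also in the lemmas, that $n$ is
large. In particular $A\geq1$, $\beta\geq1$, $|m|\leq\beta$ on $Q$, and by (A3)
\begin{equation}\label{eq:tail}
\EXP\{Y^21_{\{|Y|>\beta\}}\}
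\leq e^{-c_2\beta^2/2}\,\EXP\{Y^2e^{c_2Y^2/2}\}\leq n^{-2}.
\end{equation}
Note also that $A/K\to\infty$, $A/n\to0$ and $K^{-2p}=K^{d^*}/n\geq1/n$.

\subsection{Neural network approximation}
Let $g=\sigma\circ\dots\circ\sigma$ be the $L$--fold composition of $\sigma$. We
first approximate $m$ by an average of ridge functions with profile $g$.

\begin{lemma}\label{le1}
Let $(\omega,b)$ be uniformly distributed on $[-A,A]^d\times[-A,A]$. There is a
measurable real function $a$ with $|a|\leq n^{d+1}$ such that
\[
\sup_{x\in Q}\big|\EXP\{a(\omega,b)\,g(\langle\omega,x\rangle+b)\}-m(x)\big|
\leq cK^{-p}.
\]
\end{lemma}

\noindent
\textbf{Proof.} In the \emph{first step} we build an exponential from translates
of $g$. By the chain rule $0<g'(t)\leq\sigma'(t)\leq e^{-|t|}$, so
$G(t)=g(t+1)-g(t)$ satisfies $0<G(t)\leq e^{1-|t|}$. Since $\hat G$ is continuous
and $\hat G(0)>0$, we can fix $\tau>0$, depending only on $L$, with
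$\hat G(\tau)\neq0$. We have
$\int_\R G(t+b)e^{-\ii\tau b}\,db=\hat G(\tau)e^{\ii\tau t}$. For $|t|\leq A/2$,
restricting this integral to $[-A,A-1]$ changes it by at most $ce^{-A/2}$. Put
$\chi_0(b)=e^{-\ii\tau b}1_{[-A,A-1]}(b)/\hat G(\tau)$ and
$\chi(b)=\chi_0(b-1)-\chi_0(b)$. Then $|\chi|\leq c$ and
\begin{equation}\label{eq:wave}
\Big|\int_{-A}^A\chi(b)\,g(t+b)\,db-e^{\ii\tau t}\Big|\leq ce^{-A/2}
\qquad(|t|\leq A/2).
\end{equation}

In the \emph{second step} we remove the high frequencies of $m$. Fix a real
Schwartz function $\phi$ on $\R^d$ such that $\hat\phi$ equals one near the
origin and vanishes outside $[-\tau,\tau]^d$. Then $\int\phi(y)\,dy=1$ and
$\int y^j\phi(y)\,dy=0$ for $j\neq0$. Put
\[
\bar m=m\cdot1_{[-\alpha-1,\alpha+1]^d},\qquad
h(x)=\int\bar m(x-y/K)\,\phi(y)\,dy.
\]
Let $x\in Q$, and let $\pi_x$ be the Taylor polynomial of $m$ of degree $q$
around $x$. Then $|\bar m(z)-\pi_x(z)|\leq c\|z-x\|^p$ for all $z\in\R^d$. For
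$\|z-x\|\leq1$ this is Taylor's theorem, and otherwise it holds because $\bar m$
is bounded and $q\leq p$. Since $\int\pi_x(x-y/K)\phi(y)\,dy=m(x)$, we get
\begin{equation}\label{eq:jackson}
|h(x)-m(x)|\leq cK^{-p}\int\|y\|^p|\phi(y)|\,dy\leq cK^{-p}.
\end{equation}
The function $\hat h(\xi)=\hat{\bar m}(\xi)\hat\phi(\xi/K)$ is bounded by $c$ and
vanishes outside $[-\tau K,\tau K]^d$. By Fourier inversion,
\[
h(x)=\int_{[-K,K]^d}H(\omega)\,e^{\ii\tau\langle\omega,x\rangle}\,d\omega,
\qquad\text{where } H(\omega)=\Big(\frac{\tau}{2\pi}\Big)^d\hat h(\tau\omega).
\]

In the \emph{third step} we insert (\ref{eq:wave}) into this integral. This is
allowed since $|\langle\omega,x\rangle|\leq d\alpha K\leq A/2$ there. Take real
parts and put $a(\omega,b)=(2A)^{d+1}\,\mathrm{Re}(H(\omega)\chi(b))$. As
$K\leq A$, we obtain
\[
\big|\EXP\{a(\omega,b)\,g(\langle\omega,x\rangle+b)\}-h(x)\big|
\leq cK^de^{-A/2}\leq cK^{-p}.
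\]
Together with (\ref{eq:jackson}) and $|a|\leq cA^{d+1}\leq n^{d+1}$ this proves
the lemma. \hfill$\Box$

\medskip
Next we find a sample version of this average inside the pruned network. It
survives every change of $\theta$ of length at most $R$.

\begin{lemma}\label{le2}
There are an event $\Omega_0$, a random vector $u\in\R^N$ and a random function
$f^*$, all determined by the pruning and by $\bw^{(0)}$, such that
\begin{equation}\label{eq:fstar}
\PROB(\Omega_0^c)\leq\frac cn,\qquad\EXP\{\Err(f^*)1_{\Omega_0}\}\leq cK^{-2p},
\end{equation}
and such that on $\Omega_0$ we have $\|u\|\leq1/n$ and
\begin{equation}\label{eq:stable}
\sup_{x\in Q}|f_{(u,\theta)}(x)-f^*(x)|\leq\frac cn
\qquad\text{whenever }\|\theta-\theta^{(0)}\|\leq R.
\end{equation}
\end{lemma}

\noindent
\textbf{Proof.} Put $\epsilon=n^{-d-2}$, $M=\epsilon^{-2}$ and
$J=n^\kappa=nM\epsilon^{-(L-1)(r+1)}$.

In the \emph{first step} we select the paths. For $k=1,\dots,J$, path $k$ starts
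at neuron $k$ of layer $L$ and follows first parents down to layer $1$. Two
paths which are distinct in one layer meet in the next with probability $1/N$.
So by (\ref{eq:width}) the $J$ paths are pairwise disjoint except with
probability at most $LJ^2/N\leq L/n$.

Call a path \emph{good} if, at each of its neurons in the layers $2,\dots,L$, the
initial weight from the first parent is within $\epsilon$ of $1$ and the other
initial weights (at most $r$, including the bias) are within $\epsilon$ of $0$.
Condition on a pruning with disjoint paths. Then the paths are good
independently, and since $B\geq1$ each is good with probability at least
$(\epsilon/(2B))^{(L-1)(r+1)}$. The number of good paths thus has mean
$\nu\geq nM/c\geq2M$ and variance at most $\nu$. By Chebyshev's inequality it is
less than $M$ with probability at most $4/\nu\leq c/n$. Let $\Omega_0$ be the
event that the $J$ paths are disjoint and at least $M$ of them are good. Then
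$\PROB(\Omega_0^c)\leq c/n$.

In the \emph{second step} we define $u$ and $f^*$. Outside $\Omega_0$ let both be
zero. On $\Omega_0$ let $I$ be the set of indices of the first $M$ good paths,
and let $(\omega_k,b_k)$ be the initial weights of the neuron of path $k$ in
layer $1$. With $a$ from Lemma \ref{le1} put $u_k=a(\omega_k,b_k)/M$ for
$k\in I$, $u_k=0$ otherwise, and
\[
f^*(x)=\sum_{k\in I}u_k\,g(\langle\omega_k,x\rangle+b_k).
\]
Then
\begin{equation}\label{eq:u}
\epsilon\sum_k|u_k|\leq\epsilon\, n^{d+1}=\frac1n,\qquad
\|u\|^2\leq\frac{n^{2d+2}}{M}=\frac1{n^2}.
\end{equation}
The selection of the paths did not involve the input weights. Hence on
$\Omega_0$, given the pruning and the initial inner weights, the vectors
$(\omega_k,b_k)$, $k\in I$, are independent and uniform on $[-A,A]^{d+1}$. For
$x\in Q$ the conditional variance of $f^*(x)$ is therefore at most
$n^{2d+2}/M=n^{-2}$, and by Lemma \ref{le1} its conditional mean is within
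$cK^{-p}$ of $m(x)$. Integration with respect to $\PROB_X$ gives
(\ref{eq:fstar}).

In the \emph{third step} we prove (\ref{eq:stable}). For $k\in I$ let $\Delta_k$
be the Euclidean norm of the part of $\theta-\theta^{(0)}$ which belongs to the
neurons of path $k$. The paths are disjoint, so $\sum_{k\in I}\Delta_k^2\leq R^2$.
Fix $x\in Q$ and $k\in I$, and let $y_1,\dots,y_L$ be the values of the neurons
of path $k$ under $\theta$. All neurons of the network take values in $[0,1]$,
and $\sigma$ is $1$--Lipschitz. Since the path is good, this gives
\[
|y_1-\sigma(\langle\omega_k,x\rangle+b_k)|\leq(d\alpha+1)\Delta_k,\qquad
|y_l-\sigma(y_{l-1})|\leq(r+1)(\epsilon+\Delta_k)\quad(l\geq2).
\]
Hence $y_L=f^{(L)}_{\theta,k}(x)$ is within $c(\epsilon+\Delta_k)$ of
$g(\langle\omega_k,x\rangle+b_k)$. By the Cauchy--Schwarz inequality and
(\ref{eq:u}),
\[
|f_{(u,\theta)}(x)-f^*(x)|\leq c\sum_{k\in I}|u_k|(\epsilon+\Delta_k)
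\leq\frac{c\,(1+R)}{n}.
\]
\hfill$\Box$

\subsection{Neural network generalization}
For a given pruning let $\W$ be the set of all real weight vectors with
$\|v\|\leq R$ whose inner weights are bounded in absolute value by $B+R$ and whose
input weights are bounded in absolute value by $A+R$. It contains every $\bw$
with $\|\bw-\bw^{(0)}\|\leq R$. The next lemma is used both here and in
Subsection \ref{se4sub3}.

\begin{lemma}\label{le3}
There is a constant $\rho\in(0,1]$ such that for every pruning, every $\bw\in\W$
and every $x\in Q$ the function $(\bw',x')\mapsto f_{\bw'}(x')$ is holomorphic
and bounded in absolute value by $(R+1)\sqrt N$ on the set of all complex
$(\bw',x')$ with
\[
\|\bw'-\bw\|<\rho,\qquad\|x'-x\|_\infty<\rho/A.
\]
\end{lemma}

\noindent
\textbf{Proof.} On the strip $|\mathrm{Im}\,z|<\pi/2$ we have
$\mathrm{Re}\,e^{-z}>0$. So there $\sigma$ is holomorphic, $|\sigma(z)|\leq1$ and
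$|\sigma'(z)|=|\sigma(z)\sigma(-z)|\leq1$. Let $e_l$ be the largest amount by
which an argument of $\sigma$ in layer $l$ changes when $(\bw,x)$ is replaced by
$(\bw',x')$. Then
\[
e_1\leq(d(\alpha+1)+1)\rho+d(A+R)\rho/A\leq c\rho.
\]
If $e_l<\pi/2$, the new arguments in layer $l$ lie in the strip, because the old
ones are real. The new values in this layer are then bounded by $1$ and differ
from the old ones by at most $e_l$. Since a neuron has at most $r$ parents,
\[
e_{l+1}\leq(r+1)\rho+r(B+R)e_l.
\]
For a small enough constant $\rho$, induction gives $e_l<\pi/2$ for all
$l\leq L$. Then all neurons are holomorphic and bounded by $1$, and
$|f_{\bw'}(x')|\leq\sqrt N\|v'\|\leq(R+1)\sqrt N$. \hfill$\Box$

\begin{lemma}\label{le4}
There is a nonrandom finite set $\HH$ of measurable functions
$S\to[-\beta,\beta]$ with
\[
\log|\HH|\leq cA^{d^*}(\log n)^{d+1}
\]
such that for every pruning and every $\bw\in\W$ some $h\in\HH$ satisfies
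$\sup_S|T_\beta f_\bw-h|\leq c/n$.
\end{lemma}

\noindent
\textbf{Proof.} Subdividing the cubes in (A5), we partition $S$ into at most
$cA^{d^*}$ nonempty Borel sets $D$ of diameter at most $\rho/(2A)$. Fix a point
$x_D$ in each of them. For $x\in D$ the vector $z=A(x-x_D)/\rho$ satisfies
$\|z\|_\infty\leq1/2$. By Lemma \ref{le3} and Cauchy's estimates,
\[
f_\bw(x)=\sum_{j\in\N_0^d}a_{D,j}\,z^j
\qquad\text{with real coefficients }|a_{D,j}|\leq(R+1)\sqrt N.
\]
Let $k=\lceil\log_2(nN)\rceil$, so that $k\leq c\log n$ by (\ref{eq:width}).
Dropping the terms with $\max_ij_i\geq k$ changes the sum by at most
$(R+1)\sqrt N\,d\,2^{d-k}\leq c/n$. Rounding the remaining $k^d$ coefficients
towards zero to multiples of $1/n$ changes it by at most $2^d/n$. Let $\HH$
consist of the truncations at level $\beta$ of all piecewise polynomials with
such coefficients. There are at most $cA^{d^*}k^d$ coefficients, and each takes
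at most $2(R+1)n\sqrt N+1\leq n^c$ values. \hfill$\Box$

\begin{lemma}\label{le5}
Let $\Omega$ be an event on which $\max_i|Y_i|\leq\beta$ and
$\bw^{(t_n)}\in\W$. Then
\[
\EXP\big\{(\Err(m_n)-2\Err_n(m_n))1_\Omega\big\}
\leq c\cdot\frac{\beta^2A^{d^*}(\log n)^{d+1}}{n}.
\]
\end{lemma}

\noindent
\textbf{Proof.} Put $V=\max_{h\in\HH}(\Err(h)-2\Err_n(h))$. By Lemma \ref{le4} we
have $\Err(m_n)-2\Err_n(m_n)\leq V+c\beta/n$ almost surely on $\Omega$. Fix
$h\in\HH$ and let
\[
Z=(h(X)-Y)^2-(m(X)-Y)^2=(h(X)-m(X))(h(X)+m(X)-2Y).
\]
Then $\EXP Z=\Err(h)$ and $|Z|\leq4|h(X)-m(X)|\max\{\beta,|Y|\}$. So
$|Z|\leq8\beta^2$ if $|Y|\leq\beta$, and (\ref{eq:tail}) gives
$\EXP Z^2\leq16\beta^2\Err(h)+64\beta^2n^{-2}$. The polynomial $1-z+z^2$ is
positive on $\R$, and it is at least $e^{-z}$ for $|z|\leq1$. With
$\eta=1/(32\beta^2)$ we therefore get
\[
\EXP\{e^{-\eta Z}1_{\{|Y|\leq\beta\}}\}
\leq1-\eta\,\EXP Z+\eta^2\,\EXP Z^2
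\leq\exp\Big(-\frac\eta2\,\Err(h)+\frac1n\Big).
\]
Since $1_\Omega\leq\prod_i1_{\{|Y_i|\leq\beta\}}$, independence yields
\[
\EXP\Big\{\exp\Big(\frac{n\eta}2\big(\Err(h)-2\Err_n(h)\big)\Big)1_\Omega\Big\}\leq e.
\]
Summing over $h$ and applying Jensen's inequality, we find
\[
\exp\Big(\frac{n\eta}2\,\EXP\{V1_\Omega\}\Big)
\leq\EXP\exp\Big(\frac{n\eta}2\,V1_\Omega\Big)\leq1+e|\HH|.
\]
It remains to take logarithms and to insert the bound on $\log|\HH|$.
\hfill$\Box$

\subsection{Neural network optimization}\label{se4sub3}

\begin{lemma}\label{le6}
Suppose that $X_1,\dots,X_n\in Q$ and $\frac1n\sum_{i=1}^nY_i^2\leq\mu$. Then
$\|\bw^{(t)}-\bw^{(0)}\|\leq R$ for all $t\leq t_n$, and for every $u\in\R^N$
\[
F_n(\bw^{(t_n)})\leq\max_{t<t_n}F_n(u,\theta^{(t)})+\frac{\|u\|^2}2+\frac\mu n.
\]
\end{lemma}

\noindent
\textbf{Proof.} In the \emph{first step} we show that a step of size
$\lambda\leq\lambda_{min}$ from a point $\bw\in\W$ satisfies the Armijo condition.
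We may assume $\gamma=\|\nabla F_n(\bw)\|>0$. By Lemma \ref{le3} the function
\[
\Phi(z)=\frac1n\sum_{i=1}^n\big(f_{\bw-z\nabla F_n(\bw)/\gamma}(X_i)-Y_i\big)^2
\]
is holomorphic on $|z|<\rho$ and bounded there by $2(R+1)^2N+2\mu\leq cN$.
Moreover $\Phi'(0)=-\gamma$. Cauchy's estimates give
\[
\gamma\leq cN\qquad\text{and}\qquad
|\Phi(z)-\Phi(0)+\gamma z|\leq cN|z|^2\quad(|z|\leq\rho/2).
\]
Since $N\lambda_{min}\to0$, we may take $z=\lambda\gamma$, and we obtain
\[
F_n(\bw-\lambda\nabla F_n(\bw))\leq F_n(\bw)-\lambda\gamma^2(1-cN\lambda)
\leq F_n(\bw)-\frac\lambda2\gamma^2.
\]

In the \emph{second step} we show by induction that all steps satisfy
(\ref{eq:armijo}). Write $\gamma_s=\|\nabla F_n(\bw^{(s)})\|$. Let $t\leq t_n$,
and suppose that (\ref{eq:armijo}) holds for all steps $s<t$. Because
$v^{(0)}=0$, we have $F_n(\bw^{(0)})\leq\mu$. Summation of (\ref{eq:armijo}) and
the Cauchy--Schwarz inequality give
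\begin{equation}\label{eq:travel}
\sum_{s<t}\lambda_s\gamma_s^2\leq2\mu,\qquad
\|\bw^{(t)}-\bw^{(0)}\|^2
\leq\sum_{s<t}\lambda_s\cdot\sum_{s<t}\lambda_s\gamma_s^2\leq4\mu=R^2.
\end{equation}
So $\bw^{(t)}\in\W$. If $t<t_n$, the first step shows that step $t$ satisfies
(\ref{eq:armijo}) even if it was accepted because of
$\lambda_t\leq\lambda_{min}$. This completes the induction, and
(\ref{eq:travel}) holds for all $t\leq t_n$.

In the \emph{third step} we use that $F_n$ is convex in $v$ for fixed $\theta$:
\begin{align*}
2\lambda_t\big(F_n(\bw^{(t)})-F_n(u,\theta^{(t)})\big)
&\leq2\lambda_t\langle\nabla_vF_n(\bw^{(t)}),v^{(t)}-u\rangle\\
&\leq\|v^{(t)}-u\|^2-\|v^{(t+1)}-u\|^2+\lambda_t^2\gamma_t^2.
\end{align*}
By (\ref{eq:steps}) and (\ref{eq:travel}), the sum of the right-hand sides over
$t<t_n$ is at most $\|u\|^2+2\mu/n$. The lemma follows, since
$F_n(\bw^{(t)})\geq F_n(\bw^{(t_n)})$ by (\ref{eq:armijo}) and
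$\sum_{t<t_n}\lambda_t\geq1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th1}}\label{se4sub4}
We show that (A1)--(A5) imply
\begin{equation}\label{eq:general}
\EXP\,\Err(m_n)\leq c\,(\log n)^{d+d^*+3}K^{-2p}.
\end{equation}
This proves Theorem \ref{th1}, because for $d^*=d$ assumption (A5) follows from
(A2).

Take $\Omega_0$, $u$ and $f^*$ from Lemma \ref{le2}, and put
\[
\Omega=\Omega_0\cap\Big\{X_1,\dots,X_n\in S,\quad\max_i|Y_i|\leq\beta,\quad
\frac1n\sum_{i=1}^nY_i^2\leq\mu\Big\}.
\]
By (\ref{eq:fstar}), (\ref{eq:tail}) and Chebyshev's inequality,
$\PROB(\Omega^c)\leq c/n+1/n+\EXP Y^4/n\leq c/n$.

On $\Omega$, Lemma \ref{le6} shows that $\bw^{(t_n)}\in\W$ and that
(\ref{eq:stable}) applies to every $\theta^{(t)}$. Also, truncation at level
$\beta$ does not increase $\Risk_n$ on $\Omega$. Using Lemma \ref{le6},
$\|u\|\leq1/n$, (\ref{eq:stable}) and the inequality
$(y+z)^2\leq(1+\frac1n)y^2+(1+n)z^2$, we get on $\Omega$
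\[
\Risk_n(m_n)\leq F_n(\bw^{(t_n)})
\leq\max_{t<t_n}\Risk_n(f_{(u,\theta^{(t)})})+\frac cn
\leq\Big(1+\frac1n\Big)\Risk_n(f^*)+\frac cn.
\]
Since $f^*$ and $\Omega_0$ are independent of the data, (\ref{eq:fstar}) gives
\[
\EXP\{\Risk_n(f^*)1_\Omega\}\leq\EXP\{\Risk_n(f^*)1_{\Omega_0}\}
=\EXP\{(\Risk^*+\Err(f^*))1_{\Omega_0}\}\leq\Risk^*+cK^{-2p}.
\]
From $(m(X)-Y)^2\leq4\beta^2+4Y^21_{\{|Y|>\beta\}}$ and (\ref{eq:tail}) we obtain
\[
\EXP\{\Risk_n(m)1_\Omega\}\geq\Risk^*-4\beta^2\,\PROB(\Omega^c)-4n^{-2}.
\]
The last three displays imply
$\EXP\{\Err_n(m_n)1_\Omega\}\leq cK^{-2p}+c\beta^2/n$. Finally,
$\Err(m_n)\leq4\beta^2$ and Lemma \ref{le5} yield
\begin{align*}
\EXP\,\Err(m_n)
&\leq4\beta^2\,\PROB(\Omega^c)
+\EXP\{(\Err(m_n)-2\Err_n(m_n))1_\Omega\}+2\,\EXP\{\Err_n(m_n)1_\Omega\}\\
&\leq c\cdot\frac{\beta^2A^{d^*}(\log n)^{d+1}}n+cK^{-2p}.
\end{align*}
As $\beta=c_1\log n$ and $A^{d^*}/n=(c_3\log n)^{d^*}K^{-2p}$, this is
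(\ref{eq:general}). \hfill$\Box$

\subsection{Proof of Theorem \ref{th2}}
By (\ref{eq:general}) it is enough to verify (A2) and (A5). The set $\M$ and the
sequence $(\delta_n)_{n\geq2}$ are bounded, so (A2) holds with an $\alpha$ that
does not depend on $n$. Split $[0,1]^{d^*}$ into $\lceil A\rceil^{d^*}$ congruent
cubes. Their images under the maps $\psi_l$ form at most $cA^{d^*}$ sets of
diameter at most $c/A$ which cover $\M$. The $\delta_n$--neighborhoods of these
sets cover $S$. Since $\delta_n=c_3c_5/A$, each of them lies in a cube of side
length $c/A$, which is (A5). \hfill$\Box$

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=0pt}
\item Armijo, L. (1966). Minimization of functions having Lipschitz continuous
first partial derivatives. \emph{Pacific J. Math.} 16, 1--3.
\item Barron, A. R. (1991). Complexity regularization with application to
artificial neural networks. In \emph{Nonparametric Functional Estimation and
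Related Topics}, Kluwer, 561--576.
\item Barron, A. R. (1993). Universal approximation bounds for superpositions of
a sigmoidal function. \emph{IEEE Trans. Inform. Theory} 39, 930--945.
\item Bauer, B. and Kohler, M. (2019). On deep learning as a remedy for the curse
of dimensionality in nonparametric regression. \emph{Ann. Statist.} 47,
2261--2285.
\item Braun, A., Kohler, M., Langer, S. and Walk, H. (2024). Convergence rates
for shallow neural networks learned by gradient descent. \emph{Bernoulli} 30.
arXiv:2107.09550.
\item Drews, S. and Kohler, M. (2023). Analysis of the expected $L_2$ error of an
over-parametrized deep neural network estimate learned by gradient descent
without regularization. arXiv:2311.14609.
\item Drews, S. and Kohler, M. (2024). On the universal consistency of an
over-parametrized deep neural network estimate learned by gradient descent.
\emph{Ann. Inst. Statist. Math.} 76. arXiv:2208.14283.
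\item Fu, Z. and Wang, Y. (2026). Optimal Sobolev approximation by deterministic
and random shallow sigmoidal networks. arXiv:2608.19797.
\item Funahashi, K. (1989). On the approximate realization of continuous mappings
by neural networks. \emph{Neural Networks} 2, 183--192.
\item Gy\"orfi, L., Kohler, M., Krzy\.zak, A. and Walk, H. (2002). \emph{A
Distribution-Free Theory of Nonparametric Regression}. Springer.
\item Igelnik, B. and Pao, Y.-H. (1995). Stochastic choice of basis functions in
adaptive function approximation and the functional-link net. \emph{IEEE Trans.
Neural Networks} 6, 1320--1329.
\item Irie, B. and Miyake, S. (1988). Capabilities of three-layered perceptrons.
\emph{IEEE International Conference on Neural Networks}, vol.~1, 641--648.
\item Kohler, M. (2026). On the rate of convergence of an over-parametrized deep
neural network regression estimate learned by gradient descent. \emph{IEEE Trans.
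Inform. Theory} 72. arXiv:2504.03405.
\item Kohler, M., Krzy\.zak, A. and Molinero R\"omer, V. (2026a). Learning of deep
neural network regression estimates using gradient descent with pruning.
arXiv:2608.25743.
\item Kohler, M., Krzy\.zak, A. and Molinero R\"omer, V. (2026b). Estimation of a
regression function from dependent data by over-parametrized deep neural networks
learned by gradient descent. arXiv:2608.25718.
\item Kolmogorov, A. N. and Tikhomirov, V. M. (1959). $\varepsilon$-entropy and
$\varepsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}
14(2), 3--86.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric
regression. \emph{Ann. Statist.} 10, 1040--1053.
\item Wang, H.-Y., Wang, M. and Ziyin, L. (2026). Width-independent
compressibility of deep neural networks. arXiv:2608.21752.
\end{list}

\end{document}
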